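\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\curlop}{\nabla\times}
\newcommand{\curl}{\mathrm{curl}}
\DeclareMathOperator{\diver}{div}

\title[A curl-curl problem without evenness or monotonicity]{Infinitely many solutions to a curl-curl problem in $\R^3$ without evenness or monotonicity}
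\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$\nabla\times(\nabla\times E)=\lambda\,\partial_EF(x,E)\qquad\text{in }\R^3,$$
where $F$ is periodic in $x$, convex and superlinear in $E$, and $F=o(|E|^6)$ at zero and at infinity. We show that for almost every $\lambda>0$ there are infinitely many geometrically distinct solutions. Under a weak nonquadraticity condition this holds for every $\lambda>0$, and there is a ground state. We do not assume that $F$ is even, strictly convex or comparable to an $N$-function, and we use no Nehari-type monotonicity. In particular, the theorem of Mederski, Schino and Szulkin remains true when its evenness and strict convexity hypotheses are deleted. The proofs combine a Brezis--Lieb splitting for a reduced functional with an abstract alternative: either there are continuum many critical points, or critical points exist near every multiple $kc$, $k\ge2$, of the mountain pass level $c$.
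\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper is concerned with finite energy solutions $E:\R^3\to\R^3$ of
\begin{equation}\label{eq}
\curlop(\curlop E)=\la f(x,E),\qquad x\in\R^3,
\end{equation}
where $f=\partial_EF$ and $\la>0$. The equation governs the profile of a time-harmonic electric field of frequency $\sqrt\la$ in a nonlinear medium with vanishing linear permittivity \cite{Med}. It also appears in the field theory of Benci and Fortunato \cite{BF}. Its energy
$$
\cE_\la(E)=\frac12\int_{\R^3}|\curlop E|^2\,dx-\la\int_{\R^3}F(x,E)\,dx
$$
is strongly indefinite, because the first term vanishes on all gradients. Along gradients there is not even local compactness.

In cylindrically symmetric media one can work with divergence-free fields and so avoid this difficulty, see \cite{ABDF,BDPR,GMS}. Without such symmetry, ground states were first found by Mederski \cite{Med}, following the work \cite{BM1} on bounded domains. Mederski, Schino and Szulkin \cite{MSS} extended this result and obtained the first multiplicity theorem. They fix a strictly convex $N$-function $\Phi\in\cC^1$ which satisfies the global $\Delta_2$- and $\nabla_2$-conditions, with $\Phi(s)=o(s^6)$ at $0$ and at $\infty$ and $\Phi(s)/s^2\to\infty$ as $s\to\infty$. Their hypotheses are the following.
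\begin{itemize}
\item[(F1)] $F(x,u)$ is measurable and $\Z^3$-periodic in $x$, and of class $\cC^1$ in $u$.
\item[(F2)] $F$ is strictly convex in $u$, uniformly with respect to $x$.
\item[(F3)] $|f(x,u)|\le C_1\Phi'(|u|)$ and $F(x,u)\ge C_2\Phi(|u|)$ with $C_1,C_2>0$.
\item[(F4)] $\langle f(x,u),u\rangle\ge2F(x,u)$.
\item[(F5)] Whenever $\langle f(x,u),z\rangle=\langle f(x,z),u\rangle>0$, one has
$$F(x,u)-F(x,z)\le\frac{\langle f(x,u),u\rangle^2-\langle f(x,u),z\rangle^2}{2\langle f(x,u),u\rangle}.$$
\end{itemize}
Let $\cD(\curl,\Phi)$ be the completion of $\cC_0^\infty(\R^3,\R^3)$ in the norm $|\curlop E|_{L^2}+|E|_{L^\Phi}$, and put
$$
\cN:=\big\{E\in\cD(\curl,\Phi)\setminus\{0\}:\ \cE_1'(E)[E]=\cE_1'(E)[\nabla\vp]=0\text{ for all }\vp\in\cC_0^\infty(\R^3)\big\}.
$$
According to \cite[Theorem 1.1]{MSS}, under (F1)--(F5) the number $\inf_\cN\cE_1$ is positive and attained by a solution. If $F$ is moreover \emph{even} in $u$, there are infinitely many geometrically distinct solutions.

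To our knowledge this is still the best result for \eqref{eq} in this growth range. The survey \cite{MS} dispenses with the strict convexity of $\Phi$, but for \eqref{eq} it keeps all the hypotheses on $F$. Later work deals with other regimes, such as the critical power \cite{MSz}, constant positive permittivity with an isotropic nonlinearity \cite{Man}, and competing nonlinearities on bounded domains \cite{Bie}. On bounded domains the monotonicity condition (F5) can be replaced by the Ambrosetti--Rabinowitz condition \cite{BM2}.

Each hypothesis has a specific role in \cite{MSS}. Condition (F3) provides the function space, (F2) gives pointwise convergence of the gradient parts, (F4) and (F5) bound the Cerami sequences, and evenness allows the use of the genus. We shall work instead with the following assumptions, in which a null set of points $x$ may be disregarded.
\begin{itemize}
\item[(A1)] $F\ge0$ and $F$ satisfies (F1).
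\item[(A2)] $F$ is convex in $u$.
\item[(A3)] $F(x,u)/|u|^6\to0$ as $|u|\to0$ and as $|u|\to\infty$, uniformly in $x$.
\item[(A4)] $F(x,u)/|u|\to\infty$ as $|u|\to\infty$, uniformly in $x$.
\end{itemize}
Condition (A3) is the zero mass growth of Berestycki and Lions \cite{BL}, and (A4) allows $f$ to be asymptotically linear or sublinear. To treat a prescribed value of $\la$ we put $H(x,u):=\frac12\langle f(x,u),u\rangle-F(x,u)$ and add a nonquadraticity condition.
\begin{itemize}
\item[(A5)] $H\ge0$, and for every $\eps>0$ there is $C_\eps>0$ such that for all $x,u$
$$|f(x,u)|^2\le\eps\,\langle f(x,u),u\rangle\,H(x,u)^{2/3}+C_\eps H(x,u)^{5/3}.$$
\end{itemize}
This is a zero mass relative of a condition of Ding and Lee \cite{DL}. It follows from (F1) and (F3)--(F5). Given (A1)--(A4), it also follows from the Ambrosetti--Rabinowitz condition $\langle f(x,u),u\rangle\ge\mu F(x,u)$ with $\mu>2$. Both facts are proved in Lemma \ref{lem:compare}.

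Here are two examples. Let $\alpha,p:\R^3\to\R$ and $b:\R^3\to\R^3$ be measurable and periodic, with $0<\inf\alpha\le\sup\alpha<\infty$, $1<\inf p\le\sup p<6$ and $\sup|b|<1$. Then
$$F(x,u)=\alpha(x)\big(|u|+\langle b(x),u\rangle-1\big)_+^{p(x)}$$
satisfies (A1)--(A4), and it satisfies the Ambrosetti--Rabinowitz condition if $\inf p>2$. It violates (F2) and (F3), and it is not even unless $b=0$. The saturable nonlinearity
$$f(x,u)=\alpha(x)\Big(\frac{|u|^2}{1+|u|^2}\Big)^3u$$
violates (F3) but satisfies (A1)--(A5). Indeed, here $H=3\alpha\int_0^{|u|}s^7(1+s^2)^{-4}\,ds$. Thus $|f|^2\le CH^{5/3}$ for bounded $u$, whereas for $|u|\to\infty$ we have $H\to\infty$ and $|f|^2/\langle f,u\rangle$ stays bounded.

By a \emph{solution} we mean a distributional solution $E\in L^1_{loc}$ of \eqref{eq} such that $\curlop E\in L^2$, $F(\cdot,E)\in L^1$ and $f(\cdot,E)\in L^{6/5}$. It is \emph{nontrivial} if $\curlop E\ne0$. Two solutions are \emph{geometrically distinct} if their curls are not $\Z^3$-translates of each other; then neither are the solutions themselves. Let
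$$\cV:=\{v\in\cD^{1,2}(\R^3,\R^3):\diver v=0\},\qquad \|v\|:=|\nabla v|_{L^2}=|\curlop v|_{L^2},$$
and define
\begin{equation}\label{eq:def}
I(E):=\int_{\R^3}F(x,E)\,dx,\qquad \Psi(v):=\inf_{\vp\in\cC_0^\infty(\R^3)}I(v+\nabla\vp).
\end{equation}
We call $E$ a \emph{minimizing field} for $v$ if $v+\nabla\vp_j\to E$ in $L^1_{loc}$ for some minimizing sequence $(\vp_j)$ in \eqref{eq:def}. Let $\cM$ be the set of all minimizing fields for all $v\in\cV$. Under (F3) this is the natural constraint used in \cite{MSS}, and it contains every solution that lies in $\cD(\curl,\Phi)$, see Lemma \ref{lem:Orlicz}. Finally, let $c_\la>0$ be the mountain pass level \eqref{eq:c} of
$$J_\la(v):=\tfrac12\|v\|^2-\la\Psi(v),\qquad v\in\cV.$$

Our main results are the following.

\begin{Th}\label{Th1}
Assume (A1)--(A4). For almost every $\la>0$ equation \eqref{eq} has infinitely many geometrically distinct solutions in $\cM$. More precisely, either there are continuum many of them, or there is a sequence of them along which $\cE_\la\to\infty$.
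\end{Th}

\begin{Th}\label{Th2}
Assume (A1)--(A5) and let $\la>0$ be arbitrary.

\noindent(a) There is a ground state, that is, a minimizer of $\cE_\la$ among the nontrivial solutions in $\cM$. Its energy lies in $(0,c_\la]$.

\noindent(b) For every integer $k\ge2$ at least one of the following holds:
\begin{itemize}
\item[(i)] $\cM$ contains continuum many geometrically distinct solutions with $\cE_\la\le kc_\la$;
\item[(ii)] for every $\eps>0$, $\cM$ contains infinitely many geometrically distinct solutions with $|\cE_\la-kc_\la|<\eps$.
\end{itemize}
In particular, for every $\eps>0$ there are infinitely many geometrically distinct solutions with energy below $2c_\la+\eps$.
\end{Th}

In the setting of \cite{MSS} this removes both (F2) and evenness. It also gives an energy bound which is not provided there, even for even $F$.

\begin{Cor}\label{Cor}
Assume (F1) and (F3)--(F5), and let $\la=1$. Then $\inf_\cN\cE_1$ is positive and attained by a solution. For every $\eps>0$ there are infinitely many geometrically distinct solutions $E\in\cN$ with $\cE_1(E)<2\inf_\cN\cE_1+\eps$.
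\end{Cor}

If $F$ does not depend on $x$, then a dilation changes $\la$ arbitrarily. In that case Theorem \ref{Th1} yields a nontrivial solution for every $\la>0$ under (A1)--(A4) alone. For periodic $F$ we do not know whether the exceptional set in Theorem \ref{Th1} is always empty. Nor do we know whether solutions of arbitrarily large energy always exist. Section \ref{sec:ODE} shows that both statements fail in our abstract setting, so a proof of either would have to use further properties of \eqref{eq}.

Minimizing along gradients is a known device, see \cite{BF,BM1,Med,MSS}. In our situation the minimizer need not be unique and there is no Orlicz space at hand. We therefore study only the minimal value $\Psi$, and prove in Proposition \ref{prop:split} that it splits in the sense of Brezis and Lieb \cite{BrL}. The proof truncates the scalar potentials, an idea familiar from Boccardo and Murat \cite{BoM}.

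Multiplicity then comes from gluing distant translates. This method is due to S\'er\'e \cite{Se1,Se2} and to Coti Zelati and Rabinowitz \cite{CZR}, and the use of countability in place of nondegeneracy goes back to \cite{Se2}. Ackermann \cite{Ack} developed an abstract gluing theory based on Brezis--Lieb splitting. It covers strongly indefinite problems but uses second derivatives, which $J_\la$ need not have. In Section \ref{sec:cpt} we give a version which needs only convexity and the splitting of the values of $\Psi$. It glues almost optimal paths, and no isolated critical point is required. Bounds for almost every $\la$ come from the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}.

\section{Preliminaries and the reduced functional}\label{sec:prelim}

In this section we assume (A1)--(A4). We write $|\cdot|_q$ for the norm of $L^q$ and $B_R$ for the ball in $\R^3$ with centre $0$ and radius $R$. Integrals without a domain are taken over $\R^3$.

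By (A2) and (A3) we have $F(x,0)=0$ and $F(x,tu)\le tF(x,u)$ for $t\in[0,1]$. In particular $F$ is bounded for bounded $u$, uniformly in $x$. Hence, for some $C_0>0$,
\begin{equation}\label{eq:growth}
|u|-C_0\le F(x,u)\le C_0|u|^6,
\end{equation}
and for every $\eps>0$ there are $\delta_\eps,C_\eps>0$ such that
\begin{equation}\label{eq:small}
F(x,u)\le\eps|u|^6+C_\eps\mathbf 1_{\{|u|\ge\delta_\eps\}}.
\end{equation}
Let $F^*(x,p):=\sup_u\big(\langle p,u\rangle-F(x,u)\big)\ge0$. Then
\begin{equation}\label{eq:young}
F(x,u)+F^*(x,p)-\langle p,u\rangle\ge0,\quad\text{with equality if and only if }p=f(x,u).
\end{equation}

Formula \eqref{eq:def} defines $\Psi$ on all of $L^6=L^6(\R^3,\R^3)$. This functional is convex and $0\le\Psi(z)\le I(z)\le C_0|z|_6^6$, so it is continuous. It is invariant under $\Z^3$-translations and under addition of $\nabla\vp$ for $\vp\in\cC_0^\infty(\R^3)$.

\begin{Lem}\label{lem:field}
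Every $v\in L^6$ has a minimizing field, and $\Psi$ is G\^ateaux differentiable on $L^6$. If $E$ is any minimizing field for $v$, then $\curlop E=\curlop v$, $I(E)\le\Psi(v)$, $f(\cdot,E)\in L^{6/5}$, $\diver f(\cdot,E)=0$ and
\begin{equation}\label{eq:der}
\Psi'(v)[z]=\int\langle f(x,E),z\rangle\,dx\qquad\text{for all }z\in L^6.
\end{equation}
If in addition $H\ge0$, then
\begin{equation}\label{eq:nogap}
I(E)=\Psi(v)\qquad\text{and}\qquad\int\langle f(x,E),E\rangle\,dx=\Psi'(v)[v].
\end{equation}
\end{Lem}

\begin{proof}
By (A4), a minimizing sequence $E_j=v+\nabla\vp_j$ is uniformly integrable on each ball. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1(B_R)$ for every $R$. By Mazur's lemma, suitable convex combinations of its tails converge in $L^1_{loc}$. They again form a minimizing sequence, since $I$ is convex. So a minimizing field exists.

Now let $E$ be any minimizing field, with a corresponding sequence $(E_j)$. We may assume that $E_j\to E$ a.e. Clearly $\curlop E=\curlop v$, and $I(E)\le\Psi(v)$ by Fatou's lemma. Let $P\in L^{6/5}$ be any subgradient of $\Psi$ at $v$; one exists by continuity. From $\Psi(v\pm\nabla\vp)=\Psi(v)$ we get $\diver P=0$. For every $z\in L^6$,
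$$\int\langle P,z\rangle\,dx-I(z)\le\int\langle P,z\rangle\,dx-\Psi(z)\le\int\langle P,v\rangle\,dx-\Psi(v).$$
Let $(u_i)$ be dense in $\R^3$ with $u_1=0$. Take a measurable $z$ which vanishes outside $B_m$ and at each $x\in B_m$ maximizes $\langle P(x),u\rangle-F(x,u)$ over $u\in\{u_1,\dots,u_m\}$. As $m\to\infty$, monotone convergence gives
\begin{equation}\label{eq:dual}
\int F^*(x,P)\,dx\le\int\langle P,v\rangle\,dx-\Psi(v).
\end{equation}
Put $d_j:=F(x,E_j)+F^*(x,P)-\langle P,E_j\rangle\ge0$. As $\diver P=0$, we obtain
$$0\le\int d_j\,dx=I(E_j)+\int F^*(x,P)\,dx-\int\langle P,v\rangle\,dx\le I(E_j)-\Psi(v)\to0.$$
Thus equality holds in \eqref{eq:dual}, and $P=f(\cdot,E)$ by Fatou's lemma and \eqref{eq:young}. Since $E$ was chosen independently of $P$, the subgradient is unique. A continuous convex functional with a unique subgradient at a point is G\^ateaux differentiable there \cite[Chapter I, \S5]{ET}. This proves \eqref{eq:der}.

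If $H\ge0$, then $t\mapsto F(x,tu)/t^2$ is nondecreasing on $(0,\infty)$. By \eqref{eq:young},
$$\langle P,E_j\rangle\le2F(x,E_j/2)+2F^*(x,P)\le\tfrac12F(x,E_j)+2F^*(x,P).$$
Hence $F(x,E_j)\le2d_j+2F^*(x,P)$, and the right-hand side converges in $L^1$. Dominated convergence gives $I(E_j)\to I(E)$, which is the first identity in \eqref{eq:nogap}. The second follows by integrating $\langle P,E\rangle=F(x,E)+F^*(x,P)$ and using the equality in \eqref{eq:dual}.
\end{proof}

\begin{Prop}\label{prop:sol}
Let $E$ be a minimizing field for $v\in\cV$. Then $E$ is a solution of \eqref{eq} if and only if $J_\la'(v)=0$ on $\cV$. Moreover $\cE_\la(E)\ge J_\la(v)$, with equality if $H\ge0$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:field}, $E$ is a solution exactly when
\begin{equation}\label{eq:weak}
\int\langle\curlop v,\curlop\phi\rangle\,dx=\la\int\langle f(x,E),\phi\rangle\,dx
\end{equation}
for all $\phi\in\cC_0^\infty(\R^3,\R^3)$, while $J_\la'(v)=0$ means that \eqref{eq:weak} holds for all $\phi\in\cV$. The first property implies the second by density.

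Conversely, given $\phi\in\cC_0^\infty(\R^3,\R^3)$, let $\psi$ be the Newtonian potential with $\Delta\psi=\diver\phi$. Then $D^m\psi=O(|x|^{-2-m})$ at infinity. So $\phi-\nabla\psi\in\cV$, and cutting off $\psi$ shows that $\nabla\psi$ is an $L^6$-limit of gradients of test functions. Both sides of \eqref{eq:weak} therefore vanish on $\nabla\psi$, and \eqref{eq:weak} holds for $\phi$. The statement about the energy follows directly from Lemma \ref{lem:field}.
\end{proof}

\section{Critical point theory without evenness}\label{sec:cpt}

Let $X$ be a separable real Hilbert space with scalar product $(\cdot,\cdot)$. Let $\Z^N$, $N\ge1$, act on $X$ by linear isometries $\tau_y$ such that $\tau_yv\weakto0$ as $|y|\to\infty$, for each $v\in X$. A bounded sequence $(z_n)$ is called \emph{vanishing} if $\tau_{y_n}z_n\weakto0$ for every $(y_n)\subset\Z^N$. In this section $\Psi:X\to[0,\infty)$ is any functional with the following properties.
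\begin{itemize}
\item[(I1)] $\Psi$ is convex, G\^ateaux differentiable, $\Z^N$-invariant and bounded on bounded sets, and $\Psi(v)=o(\|v\|^2)$ as $v\to0$.
\item[(I2)] If $r_n\weakto0$, then $\Psi(v+r_n)-\Psi(r_n)\to\Psi(v)$ for every $v\in X$.
\item[(I3)] $\Psi(z_n)\to0$ for every vanishing sequence $(z_n)$.
\item[(I4)] $\sup_{v\ne0}\Psi(v)/\|v\|^2=\infty$.
\end{itemize}
By (I1), $\Psi$ is Lipschitz continuous on bounded sets. For $\la>0$ put $J_\la(v):=\frac12\|v\|^2-\la\Psi(v)$ and
\begin{equation}\label{eq:c}
\begin{gathered}
\Gamma_\la:=\{\gamma\in\cC([0,1],X):\gamma(0)=0,\ J_\la(\gamma(1))<0\},\\
c_\la:=\inf_{\gamma\in\Gamma_\la}\max_{t\in[0,1]}J_\la(\gamma(t)).
\end{gathered}
\end{equation}
The set $\Gamma_\la$ is nonempty by (I4).

A sequence with $J_\la'(v_n)\to0$ is a \emph{$(PS)$-sequence}. It is a \emph{$(PS)_b$-sequence} if also $J_\la(v_n)\to b$. We write $\cK_\la(b)$ for the set of weak limits of bounded $(PS)_b$-sequences. By Lemma \ref{lem:basic}(a) below, this set consists of critical points. The only a priori bound we need concerns almost optimal paths.
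\begin{itemize}
\item[$(B)_\la$] For every $L\ge1$ there is $R>0$ such that for all small $\eps>0$ some $\gamma\in\Gamma_\la$ satisfies $\max J_\la\circ\gamma\le c_\la+\eps$, and $\|\gamma(t)\|\le R$ whenever $J_\la(\gamma(t))\ge c_\la-L\eps$.
\end{itemize}
The abstract counterpart of (A5) reads as follows.
\begin{itemize}
\item[(I5)] $\cH(v):=\frac12\Psi'(v)[v]-\Psi(v)\ge0$ for all $v$, and the set $\{v:J_\la(v)\le\beta,\ \cH(v)\le\beta\}$ is bounded for all $\la,\beta>0$.
\end{itemize}

\begin{Th}\label{Th:glue}
Assume (I1)--(I4) and $(B)_\la$, and let $k\ge2$ be an integer. Then either $\cK_\la(kc_\la)$ has the cardinality of the continuum, or for every $\eps>0$ there are infinitely many $\Z^N$-orbits of critical points with $|J_\la-kc_\la|<\eps$.
\end{Th}

\begin{Th}\label{Th:bound}
Assume (I1)--(I4).

\noindent(a) $(B)_\la$ holds for almost every $\la>0$.

\noindent(b) Assume also (I5) and let $\la>0$. Then $(B)_\la$ holds, and $c_\la\le\sup_{t\ge0}J_\la(tv)$ for all $v\ne0$. Moreover $J_\la\le b$ on $\cK_\la(b)$ for all $b$. Finally, $J_\la$ attains a minimum on the set of its nonzero critical points, and this minimum is at most $c_\la$.
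\end{Th}

The hypotheses are preserved if $\Psi$ is replaced by $\la\Psi$. So, except in the proof of Theorem \ref{Th:bound}(a), we take $\la=1$ and omit the subscript. By (I2),
\begin{equation}\label{eq:splitJ}
J(v+r_n)=J(v)+J(r_n)+o(1)\qquad\text{if }r_n\weakto0.
\end{equation}
Fix $\rho>0$ such that $\Psi(2v)\le\frac12\|v\|^2$ for $\|v\|\le\rho$. Convexity gives $\Psi(v)\le\frac12\Psi(2v)$ and $\Psi'(v)[v]\le\Psi(2v)$. Therefore
\begin{equation}\label{eq:rho}
J(v)\ge\tfrac14\|v\|^2\quad\text{and}\quad J'(v)[v]\ge\tfrac12\|v\|^2\qquad\text{for }\|v\|\le\rho.
\end{equation}
In particular $c\ge\rho^2/4$, and $J$ is nondecreasing along rays inside this ball.

\begin{Lem}\label{lem:basic}
(a) If $v_n\weakto v$, then $\Psi'(v_n)\weakto\Psi'(v)$. Moreover $\Psi\in\cC^1(X,\R)$.

\noindent(b) If $(u_n)$ and $(v_n)$ are bounded $(PS)$-sequences and $(u_n-v_n)$ is vanishing, then $\|u_n-v_n\|\to0$.

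\noindent(c) A $(PS)$-sequence contained in a closed ball of radius $\rho/2$, with any centre, has a convergent subsequence.

\noindent(d) For $1\le i\le k$ let $a_n^i\to a^i$ in $X$ and $y_n^i\in\Z^N$, with $|y_n^i-y_n^j|\to\infty$ for $i\ne j$. If $\tau_{-y_n^i}r_n\weakto0$ for each $i$, then
$$J\Big(\sum_i\tau_{y_n^i}a_n^i+r_n\Big)=\sum_iJ(a^i)+J(r_n)+o(1).$$
\end{Lem}

\begin{proof}
(a) For $z\in X$ and $t>0$, convexity and (I2) give
$$t\Psi'(v_n)[z]\le\Psi(v_n+tz)-\Psi(v_n)\to\Psi(v+tz)-\Psi(v).$$
Dividing by $t$ and letting $t\to0$ we get $\limsup\Psi'(v_n)[z]\le\Psi'(v)[z]$. The same holds for $-z$, which proves the first claim.

Now let $v_n\to v$, and let $z_n\in X$ represent $\Psi'(v_n)-\Psi'(v)$. Then $z_n\weakto0$, and for fixed $t>0$
$$\|z_n\|^2=\Psi'(v_n)[z_n]+o(1)\le\frac{\Psi(v_n+tz_n)-\Psi(v_n)}t+o(1)=\frac{\Psi(tz_n)}t+o(1).$$
By (I1), $\sup_n\Psi(tz_n)/t\to0$ as $t\to0$. Hence $z_n\to0$.

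(b) Put $z_n:=u_n-v_n$, so that $\|z_n\|^2=\Psi'(u_n)[z_n]-\Psi'(v_n)[z_n]+o(1)$. For $t>0$,
$$\pm\Psi'(u_n)[z_n]\le\frac1t\Psi(u_n\pm tz_n)\le\frac1{2t}\big(\Psi(2u_n)+\Psi(\pm2tz_n)\big).$$
Let $n\to\infty$, using (I3), and then let $t\to\infty$. This gives $\Psi'(u_n)[z_n]\to0$. Likewise $\Psi'(v_n)[z_n]\to0$.

(c) Along a subsequence $v_n\weakto v$, and $r_n:=v_n-v$ satisfies $\|r_n\|\le\rho$. Since $J'(v_n)[r_n]\to0$,
\begin{equation}\label{eq:rn}
\|r_n\|^2=\Psi'(v_n)[r_n]+o(1).
\end{equation}
By convexity and (I2),
$$\Psi'(v_n)[r_n]\le\Psi(v+2r_n)-\Psi(v+r_n)\le\Psi(2r_n)+o(1)\le\tfrac12\|r_n\|^2+o(1).$$
Hence $r_n\to0$.

(d) By Lipschitz continuity we may replace $a_n^i$ by $a^i$. Apply $\tau_{-y_n^1}$ and split off $a^1$ by \eqref{eq:splitJ}. Then repeat this with $a^2,\dots,a^k$.
\end{proof}

We call $\eta\in\cC^1([0,T],X)$ a \emph{descent curve} if
$$\|\dot\eta\|\le1\qquad\text{and}\qquad\frac d{dt}J(\eta)\le-\frac12\|J'(\eta)\|.$$
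The next lemma takes the place of the discreteness of $(PS)$-sequences used in \cite{SW,MSS}.

\begin{Lem}\label{lem:slow}
Suppose that $\cK(b)$ does not have the cardinality of the continuum, and let $R,\delta>0$. Then there is $\eps_0>0$ such that every descent curve with $\|\eta(0)\|\le R$ and $|J\circ\eta-b|\le\eps_0$ satisfies $\|\eta(t)-\eta(0)\|<\delta$ for all $t$.
\end{Lem}

\begin{proof}
Otherwise there are descent curves $\eta_n$ on $[0,T_n]$ with $\|\eta_n(0)\|\le R$, $|J\circ\eta_n-b|\le n^{-2}$ and
$$\|\eta_n(t)-\eta_n(0)\|\le\|\eta_n(T_n)-\eta_n(0)\|=\delta\qquad\text{for }t\in[0,T_n].$$
Then $T_n\ge\delta$ and $\int_0^{T_n}\|J'(\eta_n)\|\,dt\le4n^{-2}$. So the set of times at which $\|J'(\eta_n)\|>1/n$ has measure at most $4/n$. For large $n$, every $t\in[0,T_n]$ is therefore within $5/n$ of a time at which $\|J'(\eta_n)\|\le1/n$. Consequently:
\begin{itemize}
\item[$(*)$] for any $t_n\in[0,T_n]$, the sequence $(\eta_n(t_n))$ differs by $o(1)$ in norm from a bounded $(PS)_b$-sequence.
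\end{itemize}

By $(*)$ and Lemma \ref{lem:basic}(b), the sequence $(\eta_n(T_n)-\eta_n(0))$ is not vanishing. Translating the curves preserves $(*)$. So, after translating and passing to a subsequence, $\eta_n(0)\weakto u$ and $\eta_n(T_n)\weakto v$ with $u\ne v$.

Let $\sigma$ be any number with $(u,v-u)<\sigma<(v,v-u)$. For large $n$ there is $t_n$ with $(\eta_n(t_n),v-u)=\sigma$. By $(*)$, a weak limit point $z_\sigma$ of $(\eta_n(t_n))$ belongs to $\cK(b)$, and $(z_\sigma,v-u)=\sigma$. Thus $\sigma\mapsto z_\sigma$ maps an interval injectively into $\cK(b)$. As $X$ is separable, $\cK(b)$ has the cardinality of the continuum, a contradiction.
\end{proof}

Fix $k\ge2$ and put
$$Q:=[0,1]^k,\qquad\delta:=\frac\rho{k+1},\qquad D:=\{h\in X:\|h\|\le\delta\}.$$
Choose $y_n^1,\dots,y_n^k\in\Z^N$ with mutual distances tending to infinity. Given $\gamma\in\Gamma$, define
\begin{equation}\label{eq:Gn}
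G_n(s):=\sum_{i=1}^k\tau_{y_n^i}\gamma(s_i),\qquad s\in Q.
\end{equation}
We show that perturbations of size $\delta$ cannot push these surfaces substantially below the level $kc$. The reason is that, near $\gamma$, the two sides of the mountain pass are separated in the weak topology.

\begin{Lem}\label{lem:link}
If $h_n:Q\to D$ are continuous and $h_n=0$ on $\partial Q$, then
$$\liminf_{n\to\infty}\max_{s\in Q}J\big(G_n(s)+h_n(s)\big)\ge kc.$$
\end{Lem}

\begin{proof}
Fix $a\in(0,c)$. Give $D$ the weak topology, so that $Z:=[0,1]\times D$ is compact and metrizable. Let $W$ be the path component of $\{J<c\}$ which contains $0$. By the definition of $c$ we have $\gamma(1)\notin W$. Split the set
$$A:=\{(t,h)\in Z:J(\gamma(t)+h)\le a\}$$
into the part $A_-$ where $\gamma(t)+h\in W$ and the rest $A_+$. Then $(0,0)\in A_-$ and $(1,0)\in A_+$.

We claim that $A_-$ and $A_+$ are closed in $Z$. Let $(t_m,g_m)\in A$ converge to $(t,g)$ in $Z$. Put $v_m:=\gamma(t_m)+g_m$, $v:=\gamma(t)+g$ and $r_m:=v_m-v$. Then $r_m\weakto0$, and $\|r_m\|\le\rho$ for large $m$ because $2\delta<\rho$. For any $\sigma_m\in[0,1]$, \eqref{eq:splitJ} and \eqref{eq:rho} give
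\begin{align*}
J(v+\sigma_mr_m)&=J(v)+J(\sigma_mr_m)+o(1)\\
&\le J(v)+J(r_m)+o(1)=J(v_m)+o(1)\le a+o(1).
\end{align*}
Hence $J(v)\le a$, and for large $m$ the whole segment from $v$ to $v_m$ lies in $\{J<c\}$. For such $m$ we have $v_m\in W$ if and only if $v\in W$. The claim follows.

By Urysohn's lemma there is a continuous $\theta:Z\to[-1,1]$ with $\theta=\pm1$ on $A_\pm$. For each $i$, the continuous function
$$Q\ni s\mapsto\theta\big(s_i,\tau_{-y_n^i}h_n(s)\big)$$
equals $-1$ on the face $s_i=0$ and $1$ on the face $s_i=1$. By the Poincar\'e--Miranda theorem these $k$ functions have a common zero $s^n\in Q$.

Pass to a subsequence which realizes the lower limit in the statement, and along which $s^n\to s$ and $\tau_{-y_n^i}h_n(s^n)\weakto h^i\in D$ for each $i$. Then $\theta(s_i,h^i)=0$. So $(s_i,h^i)\notin A$, that is, $J(\gamma(s_i)+h^i)>a$. The remainder $r_n:=h_n(s^n)-\sum_i\tau_{y_n^i}h^i$ satisfies $\|r_n\|\le(k+1)\delta=\rho$ and $\tau_{-y_n^i}r_n\weakto0$ for each $i$. By Lemma \ref{lem:basic}(d) and \eqref{eq:rho},
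$$J\big(G_n(s^n)+h_n(s^n)\big)=\sum_iJ(\gamma(s_i)+h^i)+J(r_n)+o(1)\ge ka+o(1).$$
Since $a<c$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:glue}]
Suppose that the first alternative fails. Take $R$ from $(B)$ with $L=k+1$. Take $\eps_0$ from Lemma \ref{lem:slow}, applied with $b=kc$, the radius $kR$ and the above $\delta$. Let $\eps>0$ be so small that $(B)$ provides a path $\gamma$ and $(k+1)\eps\le\min\{\eps_0,c/2\}$. It suffices to find infinitely many critical orbits with $|J-kc|\le(k+1)\eps$.

Define $G_n$ by \eqref{eq:Gn}. By Lemma \ref{lem:basic}(d) and the compactness of $Q$, for large $n$ we have $|J(G_n(s))-\sum_iJ(\gamma(s_i))|\le\eps$ on $Q$. Hence $J\circ G_n\le kc+(k+1)\eps$. Put
$$Q_n:=\{s\in Q:J(G_n(s))\ge kc-\eps\}.$$
For $s\in Q_n$ and each $i$,
$$J(\gamma(s_i))\ge kc-2\eps-(k-1)(c+\eps)=c-(k+1)\eps\ge c/2.$$
Recall that $\|v\|^2\ge2J(v)$ and $c\ge\rho^2/4$. It follows that
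\begin{equation}\label{eq:Qn}
Q_n\cap\partial Q=\emptyset,\qquad\text{and}\qquad\delta<\rho/2\le\|\gamma(s_i)\|\le R\quad\text{for }s\in Q_n.
\end{equation}

We claim that for all large $n$ there are $s^n\in Q_n$ and a critical point $z_n$ such that
\begin{equation}\label{eq:zn}
\|z_n-G_n(s^n)\|\le\delta\qquad\text{and}\qquad|J(z_n)-kc|\le(k+1)\eps.
\end{equation}
Suppose that this fails along a subsequence, and consider only such $n$. On the open set $\{J'\ne0\}$ choose a locally Lipschitz pseudo-gradient field $Y$ with $\|Y\|\le1$ and $J'(u)[Y(u)]\ge\frac12\|J'(u)\|$. Let $\eta(t,u)$, $0\le t<T(u)$, be the maximal flow of $-Y$. Its trajectories are descent curves.

Let $s\in Q_n$ and $u:=G_n(s)$. Then $\|u\|\le kR$, and $u$ is not critical because \eqref{eq:zn} fails. By Lemma \ref{lem:slow},
\begin{equation}\label{eq:near}
\|\eta(t,u)-u\|<\delta\qquad\text{as long as }J(\eta(t,u))\ge kc-\eps.
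\end{equation}
Assume for a moment that $J(\eta(t,u))\ge kc-\eps$ for all $t<T(u)$. If $T(u)<\infty$, the trajectory converges, and its limit is critical by maximality. If $T(u)=\infty$, the trajectory contains a $(PS)$-sequence, which has a convergent subsequence by \eqref{eq:near} and Lemma \ref{lem:basic}(c). In both cases we find a critical point as in \eqref{eq:zn}, which was excluded.

So the strictly decreasing function $t\mapsto J(\eta(t,u))$ falls below $kc-\eps$. It takes the value $kc-\eps$ at a unique time $e(s)\ge0$, which depends continuously on $s\in Q_n$. Moreover $e(s)=0$ if $J(G_n(s))=kc-\eps$. Therefore
$$h_n(s):=\begin{cases}\eta(e(s),G_n(s))-G_n(s)&\text{if }s\in Q_n,\\0&\text{if }s\in Q\setminus Q_n\end{cases}$$
is continuous on $Q$. It takes values in $D$ by \eqref{eq:near} and vanishes on $\partial Q$ by \eqref{eq:Qn}. Since $J(G_n+h_n)\le kc-\eps$ on $Q$, this contradicts Lemma \ref{lem:link}. The claim is proved.

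It remains to show that the $z_n$ lie in infinitely many orbits. Otherwise, along a subsequence, $z_n=\tau_{x_n}z$ for a fixed $z$, and $s^n\to s$. We have $\tau_{-y_n^i}G_n(s^n)\weakto\gamma(s_i)$ and $\|\gamma(s_i)\|\ge\rho/2>\delta$. So by \eqref{eq:zn} no subsequence of $\tau_{x_n-y_n^i}z$ tends weakly to $0$. Hence $(x_n-y_n^i)$ is bounded for $i=1$ and for $i=2$. This is impossible because $|y_n^1-y_n^2|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:bound}]
(a) We follow \cite{St,Je}. For $\mu<\la$ we have $J_\la\le J_\mu$ and $\Gamma_\mu\subset\Gamma_\la$. So $\la\mapsto c_\la$ is nonincreasing, and hence differentiable almost everywhere. At a point $\la$ of differentiability put $M:=|c'_\la|+1$. For small $\eps>0$ and $\mu:=\la-\eps/M$ we have $c_\mu<c_\la+\eps$. Choose $\gamma\in\Gamma_\mu$ with
$$J_\la\circ\gamma\le J_\mu\circ\gamma\le c_\la+\eps.$$
If $v=\gamma(t)$ and $J_\la(v)\ge c_\la-L\eps$, then $\frac\eps M\Psi(v)=J_\mu(v)-J_\la(v)\le(L+1)\eps$. For $\eps\le1$ this gives $\frac12\|v\|^2\le c_\la+1+\la(L+1)M$, which proves $(B)_\la$.

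(b) Again let $\la=1$, so that $J(v)-\frac12J'(v)[v]=\cH(v)$. Given $\beta>0$, (I5) provides $R_\beta>0$ such that $J(v)\le\beta$ and $\|v\|\ge R_\beta$ imply $\cH(v)\ge\beta+1$, and hence $J'(v)[v]\le-2$. Integrating along the ray we obtain
\begin{equation}\label{eq:ray}
J(tv)\le J(v)-2\ln t\quad\text{for }t\ge1,\qquad\text{if }J(v)\le\beta\text{ and }\|v\|\ge R_\beta.
\end{equation}
So if $J$ is bounded above on a ray, it becomes negative there. This gives $c\le\sup_{t\ge0}J(tv)$ for $v\ne0$.

Let $\beta:=c+1$ and $\eps\le1$, and take $\gamma\in\Gamma$ with $\max J\circ\gamma\le c+\eps$. If $\gamma$ reaches the sphere $\|v\|=R_\beta$, stop it at the first such point $v$ and continue along the ray to $e^\beta v$. By \eqref{eq:ray} we obtain a path in $\Gamma$ on which $J\le c+\eps$ and $\|\cdot\|\le e^\beta R_\beta$. This proves $(B)$.

Next let $(v_n)$ be a $(PS)_b$-sequence with $v_n\weakto v$, and put $r_n:=v_n-v$. Since $\cH\ge0$, we have $\Psi(tr_n)\le t^2\Psi(r_n)$ for $t\in(0,1)$. By convexity and (I2),
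$$(1-t)\Psi'(v_n)[r_n]\ge\Psi(v+r_n)-\Psi(v+tr_n)\ge(1-t^2)\Psi(r_n)+o(1).$$
Identity \eqref{eq:rn} holds here as well, so $\|r_n\|^2\ge(1+t)\Psi(r_n)+o(1)$. Letting $t\to1$ we get $\liminf J(r_n)\ge0$. Hence $J(v)\le b$ by \eqref{eq:splitJ}.

Finally, a bounded $(PS)_b$-sequence which does not tend to $0$ is not vanishing, by Lemma \ref{lem:basic}(b). After translations it therefore yields a nonzero critical point with $J\le b$. We use this twice. The mountain pass theorem in Cerami's form \cite{BBF} gives a sequence with $J(v_n)\to c>0$ and $(1+\|v_n\|)J'(v_n)\to0$. Then $\cH(v_n)\to c$, so $(v_n)$ is bounded by (I5). Thus nonzero critical points exist, and the infimum $m$ of $J$ over them is at most $c$. At these points $J=\cH\ge0$, and $\|v\|>\rho$ by \eqref{eq:rho}. So a minimizing sequence is a bounded $(PS)_m$-sequence which does not tend to $0$, and $m$ is attained.
\end{proof}

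\section{Properties of the reduced curl-curl functional}\label{sec:prop}

We return to the functional $\Psi$ of \eqref{eq:def} and assume (A1)--(A4). Our task is to verify the hypotheses of Section \ref{sec:cpt} for $X=\cV$ and $\tau_yv=v(\cdot-y)$, $y\in\Z^3$. The main point is (I2).

Call a sequence $(e_n)$ \emph{negligible} if it is bounded in $L^6$ and the measure of $\{|e_n|\ge\sigma\}$ tends to $0$ for every $\sigma>0$. Negligible sequences form a vector space, which contains all null sequences of $L^6$.

\begin{Lem}\label{lem:negl}
If $(z_n)$ is bounded in $L^6$ and $(e_n)$ is negligible, then $\Psi(z_n+e_n)-\Psi(z_n)\to0$.
\end{Lem}

\begin{proof}
By \eqref{eq:small}, $I(te_n)\to0$ for every $t\in\R$. For $t\ge1$ convexity gives
$$\Psi(z_n+e_n)-\Psi(z_n)\le\frac1t\Psi(z_n+te_n)\le\frac1{2t}\big(I(2z_n)+I(2te_n)\big).$$
Letting $n\to\infty$ and then $t\to\infty$, we see that the upper limit of the left-hand side is at most $0$. For the lower limit apply this to $z_n+e_n$ and $-e_n$.
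\end{proof}

Multiplying a potential by a cut-off function produces an error in the gradient which (A4) does not control in $L^6$. The error becomes small if the values of the potential are truncated first.

\begin{Lem}\label{lem:cut}
Let $\xi_n\in\cC_0^\infty(\R^3)$ be such that $(\nabla\xi_n)$ is bounded in $L^1(B_R)$ for every $R$, and let $R_n\to\infty$. Then there are $\zeta_n\in\cC_0^\infty(\R^3)$ and $\theta_n\in\cC_0^\infty(B_{R_n})$ such that $0\le\theta_n\le1$,
$$|\nabla\zeta_n-\theta_n\nabla\xi_n|_6\to0,\qquad\text{and}\qquad|(1-\theta_n)z|_6\to0\quad\text{for every }z\in L^6.$$
\end{Lem}

\begin{proof}
Let $a_n$ be the mean of $\xi_n$ over $B_1$. By the Poincar\'e inequality, $(\xi_n-a_n)$ is bounded in $L^1(B_R)$ for every $R$. Choose a bounded $\omega\in\cC^\infty(\R)$ with $0\le\omega'\le1$ and $\omega'=1$ on $[-1,1]$. Choose $\chi\in\cC_0^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Put $M_n:=R_n^{1/4}$ and
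$$\zeta_n:=\chi\Big(\frac x{R_n}\Big)M_n\,\omega\Big(\frac{\xi_n-a_n}{M_n}\Big),\qquad\theta_n:=\chi\Big(\frac x{R_n}\Big)\,\omega'\Big(\frac{\xi_n-a_n}{M_n}\Big).$$
The field $\nabla\zeta_n-\theta_n\nabla\xi_n$ is supported in $B_{R_n}$ and bounded by $CM_n/R_n$. Its $L^6$-norm is therefore at most $CM_nR_n^{-1/2}\to0$. Moreover $\theta_n=1$ on $B_{R_n/2}\cap\{|\xi_n-a_n|\le M_n\}$. So $\theta_n\to1$ in measure on every ball, and dominated convergence gives the last assertion.
\end{proof}

\begin{Prop}\label{prop:split}
If $v\in\cV$ and $r_n\weakto0$ in $\cV$, then $\Psi(v+r_n)=\Psi(v)+\Psi(r_n)+o(1)$.
\end{Prop}

\begin{proof}
Since $r_n\to0$ in $L^2_{loc}$, we can choose $R_n\to\infty$ so slowly that $\int_{B_{R_n}}|r_n|^2\,dx\to0$. Then $(\theta_nr_n)$ is negligible whenever $\theta_n$ is as in Lemma \ref{lem:cut}. We apply that lemma twice. Both times the required bound on $\nabla\xi_n$ follows from the boundedness of $I(E_n)$ and from \eqref{eq:growth}.

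For the lower bound, choose $E_n=v+r_n+\nabla\xi_n$ with $I(E_n)\le\Psi(v+r_n)+1/n$, and take $\zeta_n,\theta_n$ from Lemma \ref{lem:cut}. The sequence
$$e_n:=(1-\theta_n)v-\theta_nr_n+(\nabla\zeta_n-\theta_n\nabla\xi_n)$$
is negligible, and
$$\theta_nE_n=v-e_n+\nabla\zeta_n,\qquad(1-\theta_n)E_n=r_n+e_n+\nabla(\xi_n-\zeta_n).$$
Since $F(x,tu)+F(x,(1-t)u)\le F(x,u)$ for $t\in[0,1]$, we get
$$\Psi(v-e_n)+\Psi(r_n+e_n)\le I(\theta_nE_n)+I((1-\theta_n)E_n)\le I(E_n).$$
By Lemma \ref{lem:negl}, $\Psi(v)+\Psi(r_n)\le\Psi(v+r_n)+o(1)$.

For the upper bound, fix $\vp\in\cC_0^\infty(\R^3)$ and put $E:=v+\nabla\vp$. Now choose $E_n=r_n+\nabla\xi_n$ with $I(E_n)\le\Psi(r_n)+1/n$, and take the corresponding $\zeta_n,\theta_n$. The sequence
$$e_n:=-(1-\theta_n)E-\theta_nr_n+(\nabla\zeta_n-\theta_n\nabla\xi_n)$$
is negligible, and
$$\theta_nE+(1-\theta_n)E_n=v+r_n+e_n+\nabla(\vp+\xi_n-\zeta_n).$$
As $F$ is convex and nonnegative, this gives $\Psi(v+r_n+e_n)\le I(E)+I(E_n)$. By Lemma \ref{lem:negl},
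$$\limsup_{n\to\infty}\big(\Psi(v+r_n)-\Psi(r_n)\big)\le I(v+\nabla\vp).$$
It remains to take the infimum over $\vp$.
\end{proof}

\begin{Prop}\label{prop:I}
The restriction of $\Psi$ to $\cV$ satisfies (I1)--(I4). If (A5) holds, it also satisfies (I5).
\end{Prop}

\begin{proof}
Condition (I1) follows from Section \ref{sec:prelim} and the Sobolev inequality. Condition (I2) is Proposition \ref{prop:split}.

For (I3) we use the argument of Lions \cite{Li}. Let $(z_n)$ be vanishing and put $U_y:=y+(0,1)^3$. By Rellich's theorem, $\sup_{y\in\Z^3}|z_n|_{L^2(U_y)}\to0$. For $\sigma>0$ the functions $u_n:=(|z_n|-\sigma)_+$ are bounded in $H^1(\R^3)$, because $u_n^2\le\sigma^{-4}|z_n|^6$. The H\"older and Sobolev inequalities on each cube give
$$\int u_n^{10/3}\,dx\le C\sup_{y\in\Z^3}|u_n|_{L^2(U_y)}^{4/3}\,\|u_n\|_{H^1}^2\to0.$$
So $(z_n)$ is negligible, and $\Psi(z_n)\to0$ by Lemma \ref{lem:negl}.

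For (I4) take a nonzero divergence-free $v\in\cC_0^\infty(\R^3,\R^3)$ with $|v|\le1$. Let $S$ be its support and put $v_L:=v(\cdot/L)$. By \eqref{eq:growth} and $F\ge0$,
$$F(x,u)\ge\langle v_L(x),u\rangle-C_0\mathbf 1_{LS}(x).$$
Insert $u=tv_L+\nabla\vp$ and integrate. Since $\diver v_L=0$, we get $\Psi(tv_L)\ge L^3\big(t|v|_2^2-C_0|S|\big)$. On the other hand $\|tv_L\|^2=t^2L\|v\|^2$. Fix a large $t$ and let $L\to\infty$.

Now assume (A5). If $E$ is a minimizing field for $v$, then by \eqref{eq:nogap}
\begin{equation}\label{eq:H}
\cH(v)=\int H(x,E)\,dx\ge0.
\end{equation}
Let $J_\la(v)\le\beta$, $\cH(v)\le\beta$ and $\|v\|^2\ge4\beta$. Put $P:=f(\cdot,E)$ and $A:=\int\langle P,E\rangle\,dx=\Psi'(v)[v]$. Then
$$\|v\|^2\le4\la\Psi(v)\le2\la A\le C|P|_{6/5}\|v\|.$$
So $\|v\|\le C|P|_{6/5}$ and $A\le C|P|_{6/5}^2$, with constants depending only on $\la$. Raise the inequality in (A5) to the power $3/5$, integrate, and use H\"older's inequality:
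$$|P|_{6/5}^{6/5}\le\eps^{3/5}A^{3/5}\beta^{2/5}+C_\eps^{3/5}\beta\le C\eps^{3/5}\beta^{2/5}|P|_{6/5}^{6/5}+C_\eps^{3/5}\beta.$$
For small $\eps$ this bounds $|P|_{6/5}$, and hence $\|v\|$.
\end{proof}

\section{Proof of Theorems \ref{Th1}, \ref{Th2} and Corollary \ref{Cor}}

The curl is injective on $\cV$. So, by Proposition \ref{prop:sol}, distinct critical orbits of $J_\la$ give geometrically distinct solutions in $\cM$. Each orbit is countable, so continuum many critical points form continuum many orbits.

\begin{proof}[Proof of Theorem \ref{Th1}]
By Proposition \ref{prop:I} and Theorem \ref{Th:bound}(a), Theorem \ref{Th:glue} applies for almost every $\la$. If its first alternative holds for some $k$, there are continuum many geometrically distinct solutions. Otherwise there are critical points along which $J_\la$ increases strictly to $\infty$. They lie in distinct orbits, and by Proposition \ref{prop:sol} the energies of the corresponding solutions tend to $\infty$.
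\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
By Proposition \ref{prop:sol}, the nontrivial solutions $E\in\cM$ are the minimizing fields of the nonzero critical points $v$ of $J_\la$, and $\cE_\la(E)=J_\la(v)$. By \eqref{eq:H} this energy equals $\la\int H(x,E)\,dx$. If it were zero, (A5) would give $f(\cdot,E)=0$, and then $\|v\|^2=\la\Psi'(v)[v]=0$. So it is positive. The remaining assertions follow from Proposition \ref{prop:I} and Theorems \ref{Th:glue} and \ref{Th:bound}(b).
\end{proof}

To deduce the corollary we compare the two sets of hypotheses.

\begin{Lem}\label{lem:compare}
(a) If (A1)--(A4) hold and $\langle f(x,u),u\rangle\ge\mu F(x,u)$ for some $\mu>2$, then (A5) holds.

\noindent(b) Conditions (F1) and (F3)--(F5) imply (A1)--(A5). They also imply that for all $u,z\in\R^3$ and $t\ge0$
\begin{equation}\label{eq:key}
F(x,z)\ge t\langle f(x,u),z\rangle-\frac{t^2}2\langle f(x,u),u\rangle-H(x,u).
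\end{equation}
\end{Lem}

\begin{proof}
We suppress $x$ and write $a:=\langle f(u),u\rangle$.

(a) The upper bound in \eqref{eq:growth} gives $|p|^{6/5}\le CF^*(p)$. By \eqref{eq:young}, $F^*(f(u))\le a$. By assumption, $(\frac12-\frac1\mu)a\le H(u)$. Hence $|f|^2\le CH^{5/3}$.

(b) By (F3) and (F4) we have $F(0)=0$, $f(0)=0$, $H\ge0$ and $C_2\Phi(|u|)\le F(u)\le C_1\Phi(|u|)$. This gives (A1), (A3) and (A4). For $u=0$ both \eqref{eq:key} and the inequality in (A5) are trivial. So let $u\ne0$; then $a>0$.

Inequality \eqref{eq:key} comes from the proof of \cite[Proposition 4.1]{MSS}. We repeat the argument to show that it does not involve (F2). Let $\phi(t,z)$ be the right-hand side of \eqref{eq:key} minus $F(z)$. Since $F$ is superquadratic at infinity, $\phi\to-\infty$ as $t+|z|\to\infty$. So $\phi$ attains its maximum over $[0,\infty)\times\R^3$ at some point $(t,z)$. If $t=0$, then $\phi(t,z)\le0$. If $t>0$, then $\langle f(u),z\rangle=ta$ and $f(z)=tf(u)$. Thus $\langle f(z),u\rangle=\langle f(u),z\rangle>0$, and (F5) gives
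$$\phi(t,z)=\frac{t^2-1}2a+F(u)-F(z)\le0.$$
This proves \eqref{eq:key}. For $t=1$ it reads $F(z)\ge F(u)+\langle f(u),z-u\rangle$, so (A2) holds.

Put $q:=|f(u)|^2/a$. For $s>0$, take $z=sf(u)/|f(u)|$ and $t=s|f(u)|/a$ in \eqref{eq:key}. This gives $H(u)\ge\frac12qs^2-C_1\Phi(s)$. For $\kappa>0$ and $s:=(q/(4\kappa))^{1/4}$ we conclude that
\begin{equation}\label{eq:q}
C_1\Phi(s)\le\kappa s^6\quad\Longrightarrow\quad q\le4\kappa^{1/3}H(u)^{2/3}.
\end{equation}
Given $\eps>0$, let $4\kappa^{1/3}=\eps$. Since $\Phi(s)=o(s^6)$ at $0$ and at $\infty$, there is $M_\eps>1$ such that the premise of \eqref{eq:q} holds whenever $q\notin[1/M_\eps,M_\eps]$. In that case $|f(u)|^2=qa\le\eps aH(u)^{2/3}$.

Let now $q\in[1/M_\eps,M_\eps]$. Then \eqref{eq:q} with $\kappa=\sup_{s>0}C_1\Phi(s)/s^6$ bounds $H(u)$ away from $0$. Also $M_\eps\ge q\ge a/|u|^2\ge2C_2\Phi(|u|)/|u|^2$, which bounds $|u|$ and hence $|f(u)|$. These bounds do not depend on $x$. So in this case $|f(u)|^2\le C_\eps H(u)^{5/3}$, and (A5) follows.
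\end{proof}

We shall use the following facts from \cite[Section 2]{MSS}; see also \cite[Section 2]{MS}, where (F2) is not assumed. The Orlicz space $L^\Phi$ is reflexive and $L^6\subset L^\Phi\subset L^1_{loc}$ continuously. Moreover $\cD(\curl,\Phi)=\cV\oplus\cW$, where $\cW$ is the closure of $\{\nabla\vp:\vp\in\cC_0^\infty(\R^3)\}$ in $L^\Phi$. Finally, $I\in\cC^1(L^\Phi,\R)$ if (F1) and (F3) hold and $F(x,0)=0$.

\begin{Lem}\label{lem:Orlicz}
If (A1)--(A4) and (F3) hold, then
$$\cM=\{E\in\cD(\curl,\Phi):\diver f(\cdot,E)=0\}.$$
\end{Lem}

\begin{proof}
Let $E$ be a minimizing field for $v\in\cV$. By (F3) the corresponding sequence $v+\nabla\vp_j$ is bounded in $L^\Phi$, so it converges weakly to $E$ there. Hence $E-v\in\cW$, and $\diver f(\cdot,E)=0$ by Lemma \ref{lem:field}.

Conversely, let $E=v+w\in\cV\oplus\cW$ and $\diver f(\cdot,E)=0$. Then $I'(E)$ vanishes on $\cW$, so $I(E)\le\Psi(v)$ by convexity. If $\nabla\vp_j\to w$ in $L^\Phi$, then $I(v+\nabla\vp_j)\to I(E)$. Thus $E$ is a minimizing field for $v$.
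\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By Lemma \ref{lem:compare}(b), Theorem \ref{Th2} applies. By Lemma \ref{lem:Orlicz} and the density of test fields, the nontrivial solutions in $\cM$ are critical points of $\cE_1$ in $\cD(\curl,\Phi)$. So they belong to $\cN$. It is therefore enough to show that $c_1\le\inf_\cN\cE_1$, since Theorem \ref{Th2}(a) then forces equality and attainment.

Let $E=v+w\in\cN$. Then
$$\|v\|^2=\int\langle f(x,E),E\rangle\,dx=\int\langle f(x,E),v\rangle\,dx>0,\qquad\cE_1(E)=\int H(x,E)\,dx.$$
Integrating \eqref{eq:key} with $u=E$ and $z=tv+\nabla\vp$ gives $I(tv+\nabla\vp)\ge\frac{t^2}2\|v\|^2-\cE_1(E)$. Hence $J_1(tv)\le\cE_1(E)$ for all $t\ge0$. By Theorem \ref{Th:bound}(b), $c_1\le\cE_1(E)$.
\end{proof}

\section{A remark on the one-dimensional Schr\"odinger equation}\label{sec:ODE}

We close by showing that neither the exceptional set in Theorem \ref{Th:bound}(a) nor the first alternative in Theorem \ref{Th:glue} can be omitted. Consider
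\begin{equation}\label{eq:ode}
-u''+u=\la F'(u),\qquad u\in X:=H^1(\R),
\end{equation}
with $\Z$ acting by translations and $\Psi(u):=\int_\R F(u)\,dx$. Let $F\in\cC^2(\R)$ be convex, with $F(u)=o(u^2)$ at $0$ and $F(u)/u^2\to\infty$ as $|u|\to\infty$. Then (I1) and (I4) are clear. Condition (I2) holds because $|F(u+r)-F(u)-F(r)|\le C|u||r|$ for bounded $u$ and $r$. Condition (I3) holds because vanishing sequences tend to $0$ uniformly.

First let
$$F(u)=\begin{cases}|u|^3-\frac12u^4&\text{if }|u|\le1,\\ |u|-\frac12+(|u|-1)^4&\text{if }|u|\ge1,\end{cases}$$
and $\la=1$. A solution of \eqref{eq:ode} satisfies $(u')^2=u^2-2F(u)$, and the right-hand side equals $u^2(1-|u|)^2$ for $|u|\le1$. A nonzero solution would therefore have $\max|u|\ge1$, so it would reach $\pm1$ with zero derivative. By uniqueness for the initial value problem it would be constant, which is impossible in $H^1(\R)$. Hence $J_1$ has no nonzero critical point, and $(B)_1$ fails by Theorem \ref{Th:glue}. This is the classical one-dimensional obstruction, see \cite[Section 6]{BL}.

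Next let $F(u)=\frac14u^4$. Then $\cH=\Psi$, so (I5) holds. For $\la=1$ the nonzero solutions of \eqref{eq:ode} are exactly the translates of $\pm\sqrt2/\cosh x$. They form continuum many $\Z$-orbits, and all have the same energy. Thus the second alternative in Theorem \ref{Th:glue} fails for every $k\ge2$.

\end{document}
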